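# Three-spheres have more f-vectors than four-polytopes: a proof without a computer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brinkmann and Ziegler proved by exhaustive computer enumeration that some strongly regular cellular 3-spheres have $f$-vectors that no convex 4-polytope has. We give a short, self-contained proof by hand, which also shows that there are infinitely many such $f$-vectors. We do not recover their list of the smallest examples.

## 1. Introduction

Cells are closed, and the empty set counts as a cell. A regular CW complex is *strongly regular* if the intersection of any two cells is a cell. Let $\mathcal F(\mathcal S^3)$ and $\mathcal F(\mathcal P^4)$ be the sets of $f$-vectors $(f_0,f_1,f_2,f_3)$ of strongly regular 3-spheres and of convex 4-polytopes. Taking boundary complexes gives $\mathcal F(\mathcal P^4)\subseteq\mathcal F(\mathcal S^3)$.

### Previous results

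Brinkmann and Ziegler [1, Theorem 1.1] proved:

- **(A)** The inclusion is strict: $\mathcal F(\mathcal P^4)\subsetneq\mathcal F(\mathcal S^3)$.
- **(B)** In the range $f_0+f_3\le22$, the difference consists exactly of $(10,32,33,11)$, $(10,33,35,12)$, their reversals, and $(11,35,35,11)$.

They also found a sixth example, $(12,40,40,12)$. They raised the problem of finding infinitely many, remarking that their methods did not seem to provide this.

Their proof obtains (A) from (B). It enumerates millions of graphs, uses integer programs to find all spheres with those graphs, and excludes realizations by oriented matroid computations. I know of no other proof of (A). The later enumeration of spheres with nine vertices [5] and the non-realizability certificates for individual spheres in [7] are also computational.

Eppstein, Kuperberg and Ziegler [4], and later Hinman [9], constructed spheres with unbounded ratio $(f_1+f_2)/(f_0+f_3)$. This does not give (A), because no constant bound on that ratio is known for polytopes.

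### What is new

**Theorem 1.** *The set $\mathcal F(\mathcal S^3)\setminus\mathcal F(\mathcal P^4)$ is infinite. In particular, $\mathcal F(\mathcal P^4)\subsetneq\mathcal F(\mathcal S^3)$.*

The proof uses no enumeration, no oriented matroids and no result from [1].

**Scope.** Theorem 1 strengthens (A) and solves the problem of finding infinitely many examples. **It does not reprove the finite census (B)**, and in this respect it falls short of the full statement of [1, Theorem 1.1]. Our examples are very large, and (B) still rests on the computation in [1].

The theorem follows from one inequality and one construction.

**Proposition 2.** *There is a constant $C$ such that every 4-polytope satisfies*
$$f_1\le \tfrac1{24}\,f_3\sqrt{f_0}+2f_3+Cf_0 .$$

**Proposition 3.** *For every integer $k\ge2$ there are infinitely many $N$ for which some strongly regular 3-sphere has*
$$f_0=8N^2+48N,\qquad f_1=(4k+12)N^2+(32k+128)N,\qquad f_3=(16k+50)N+8 .$$

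*Proof of Theorem 1.* Fix an integer $k\ge\max(2,4C)$. Suppose that infinitely many of these spheres had the $f$-vector of a polytope. Dividing the inequality by $N^2$ and letting $N\to\infty$ would give
$$4k+12\le\tfrac{\sqrt8}{24}(16k+50)+8C<2k+7+8C\le 4k+7,$$
a contradiction. ∎

Proposition 2 is not new. It is a weak form of the bound $O((f_0f_3)^{2/3}+f_0+f_3)$ that follows from Edelsbrunner and Sharir [3]. We prove it directly, by the random sampling method of Clarkson [2] and Haussler–Welzl [8].

The new ingredient is Proposition 3. The Edelsbrunner–Sharir bound is an analogue of the Szemerédi–Trotter theorem, which fails for lines over finite fields. We therefore build a sphere whose facets behave like long segments of lines modulo $N$. The idea of placing a thickened surface in the sphere comes from [4]. The layering resembles that of layered triangulations of torus bundles [6].

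## 2. The inequality for polytopes

Let $P$ be a 4-polytope with $n$ vertices, $m$ facets and $I$ vertex–facet incidences. We show that
$$I\le\tfrac1{24}\,n\sqrt m+2n+Cm. \tag{1}$$
Every edge lies in at least three facets, and a facet has at most three times as many edges as vertices. Hence $f_1\le I$. Polarity preserves $I$ and exchanges $n$ and $m$, so (1) implies Proposition 2.

**Step 1. A set $V$ of vertices has at most $22|V|\sqrt b+2b$ incidences with any $b$ facets.**

First consider a set $V'$ of $g$ vertices. If a facet contains at least three of them, it meets $\operatorname{conv}V'$ in a face of dimension 2 or 3, possibly $\operatorname{conv}V'$ itself. Each such face lies in at most two facets of $P$.

A vertex figure of $\operatorname{conv}V'$ has dimension at most 3 and fewer than $g$ vertices, so it has at most $3g$ edges and $2g$ two-dimensional faces. Thus each point of $V'$ lies in at most $10g$ facets containing three or more points of $V'$. It follows that $V'$ has at most $10g^2+2b$ incidences with the $b$ given facets.

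For $b\ge1$, split $V$ into at most $|V|/\sqrt b+1$ groups of size at most $\lceil\sqrt b\rceil\le2\sqrt b$. Summing over the groups proves the claim.

**Step 2. Put $\delta=(22\cdot24)^{-2}$. There is an absolute constant $r$ such that $P$ lies in the convex hull of a set $W$ of at most $r$ points, each violating at most $\delta m/5$ of the facet inequalities of $P$.**

Choose $s\ge4$ so that $r=\binom{s+5}4$ satisfies $r(1-\delta/5)^{s-4}<1$. Intersect a simplex containing $P$ with $s$ facet halfspaces of $P$, chosen independently and uniformly at random. Let $W$ be the vertex set of the result.

Each point of $W$ is the unique common point of some four of the $s+5$ bounding hyperplanes, so $|W|\le r$. Fix four indices and condition on the corresponding hyperplanes. Suppose they meet in a single point that violates more than $\delta m/5$ facet inequalities. This point lies in all the other sampled halfspaces with probability at most $(1-\delta/5)^{s-4}$. By the union bound, some outcome has no such point in $W$.

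**Step 3. Summation.**

By Carathéodory's theorem, each vertex of $P$ is a convex combination, with positive coefficients, of a set $\sigma\subseteq W$ with $|\sigma|\le5$. Choosing one $\sigma$ for each vertex partitions the vertices into at most $2^r$ classes $V_\sigma$. A facet containing a point of $V_\sigma$ is of one of two kinds.

- Some point of $\sigma$ violates its inequality. There are at most $\delta m$ such facets. By Step 1, they have at most $\frac1{24}|V_\sigma|\sqrt m+2m$ incidences with $V_\sigma$.
- Its hyperplane contains $\sigma$, so the facet contains all of $V_\sigma$. Three vertices lie in at most two common facets, so these facets have at most $2|V_\sigma|+2m$ incidences with $V_\sigma$.

Summing over $\sigma$ gives (1) with $C=2^{r+2}$. ∎

## 3. An arithmetic lemma

The rest of the paper proves Proposition 3. Define
$$u_0=0,\qquad u_1=1,\qquad u_{d+1}=3u_d+u_{d-1}.$$
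Then $\frac14\le u_{d-1}/u_d\le\frac13$ for $d\ge2$. Fix $k\ge2$ and any integer $N$ with
$$N\ge400,\qquad N\equiv1\pmod{u_2u_3\cdots u_k}.$$
Call a residue modulo $N$ *small* if it has a representative of absolute value at most $N/7$.

**Lemma 4.** *Let $2\le d\le k$, and let $w_0,\dots,w_d\in\mathbb Z/N$ satisfy $w_{s+1}=3w_s+w_{s-1}$. Suppose that $w_0,w_d\in\{0,\pm1\}$ and that $w_1,w_{d-1}$ are small. Then $w_1=0$. If $d\ge3$, then also $w_0=0$.*

*Proof.* Represent $w_0,w_d$ by integers $\alpha,\beta\in\{0,\pm1\}$. We have $w_d=u_dw_1+u_{d-1}w_0$, and the inverse of $u_d$ modulo $N$ is $-(N-1)/u_d$. Therefore
$$w_1\equiv\rho\,(N-1),\qquad\text{where }\ \rho=\frac{u_{d-1}\alpha-\beta}{u_d}.$$
An integer $\theta(N-1)$ with $\frac16\le|\theta|\le\frac23$ is not small. We apply this in three cases.

- If $\alpha=0$, then $w_{d-1}=u_{d-1}w_1\equiv-\beta\,(u_{d-1}/u_d)(N-1)$. This forces $\beta=0$, so $w_1=0$.
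- If $\alpha\ne0$ and $d=2$, then $|\rho|\in\{0,\frac13,\frac23\}$. This forces $\rho=0$, so $w_1=0$.
- If $\alpha\ne0$ and $d\ge3$, then $u_{d-1}\ge3$. Hence $\frac23\cdot\frac14\le|\rho|\le\frac43\cdot\frac13$, which is impossible. ∎

## 4. A cell decomposition of a thickened torus

### Grids

Let $\varphi(j)=6\lfloor j/2\rfloor$ for integers $j$, and interpolate linearly in between. Then $\varphi$ induces a map from the circle $\mathbb R/2N\mathbb Z$ to itself. On the torus $T=(\mathbb R/2N\mathbb Z)^2$ with coordinates $x_0,x_1$, define further circle-valued functions by
$$x_{t+1}=x_{t-1}+\varphi(x_t)\qquad(1\le t\le k-1).$$
Each pair $(x_t,x_{t+1})$, for $0\le t\le k-1$, is a piecewise linear coordinate system on $T$. Let $G_t$ be its unit square grid.

All these grids have the same $4N^2$ vertices. On the vertices, the functions $z_t=\lfloor x_t/2\rfloor\in\mathbb Z/N$ satisfy
$$z_{t+1}=3z_t+z_{t-1}. \tag{2}$$

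A *$t$-band* is an annulus $\{j\le x_t\le j+1\}$ with $j$ an integer. It is *even* or *odd* according to the parity of $j$. Each square of $G_t$ is the intersection of a $t$-band and a $(t+1)$-band. The *type* of the square is the number of odd bands among these two.

On an even $t$-band, $x_{t+1}-x_{t-1}$ is a constant even integer. So $G_{t-1}$ and $G_t$ agree there, including the types of their squares. In particular, a square of type 0 belongs to all the grids.

On an odd band $\{2i+1\le x_t\le2i+2\}$ the two grids differ. Let $A_l$ and $B_l$ be the vertices with $x_{t-1}=l$ on the circles $x_t=2i+2$ and $x_t=2i+1$, respectively. In this band:

- $G_{t-1}$ has rungs $A_lB_l$ and squares $L_l=A_lA_{l+1}B_{l+1}B_l$;
- $G_t$ has rungs $A_lB_{l+6}$ and squares $U_l=A_lA_{l+1}B_{l+7}B_{l+6}$.

### Layers

Let $\psi(x)$ be the distance from $x$ to the union of the intervals $[2i,2i+1]$. Put
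$$h_0=0,\qquad h_t=\psi(x_1)+\dots+\psi(x_t).$$
In $X=T\times[-1,k]$, draw $G_t$ on the graph of $h_t$. From now on $G_t$ denotes this lifted grid. The surfaces $G_{t-1}$ and $G_t$ coincide exactly over the even $t$-bands, where their cells agree. So the grids together form a regular 2-complex.

For $1\le t\le k-1$, the surfaces $G_{t-1}$ and $G_t$ enclose $N$ disjoint solid tori, one over each odd $t$-band. We call them the *tubes* of *layer $t$*. In the coordinates $(x_{t-1},\,x_t,\,\text{height}-h_{t-1})$, a tube is the product of a circle and a triangle. Its boundary consists of the lower squares $L_l$ and the upper squares $U_l$.

*Layer $0$* is the part of $X$ below $G_0$, and *layer $k$* is the part above $G_{k-1}$.

To cut the layers into balls, we use the eight odd numbers $2\lfloor iN/8\rfloor+1$, for $0\le i\le7$. We call them *marks*. They divide the circle into arcs of length between $N/4-2$ and $N/4+2$.

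### Cutting the tubes

On the boundary of each tube, for each mark $j$, draw the hexagon
$$A_j\,B_{j+1}\,B_{j+2}\,B_{j+3}\,B_{j+4}\,B_{j+5}.$$
It consists of a diagonal of $L_j$, four existing edges, and a diagonal of $U_{j-1}$. It winds once around the triangle factor and zero times around the circle factor, so it is a meridian. The eight hexagons are disjoint. Span them by disjoint meridian discs. These cut the tube into eight balls, which we take as 3-cells.

No square receives two diagonals. Indeed, a square is a lower square of at most one tube and an upper square of at most one tube. Since $j$ is odd, $L_j$ has type 2, whereas $U_{j-1}$ has type 1.

We keep the word *square* for a grid square even if it has been split into two triangles.

### Cutting the end layers

On $T\times\{-1\}$, take the *coarse grid* obtained by cutting $x_0$ at all integers and $x_1$ at the marks. It has $2N\times8$ rectangles. Decompose layer $0$ into the vertical prisms over the cells of this grid, reaching up to $G_0$. Each 3-cell is a box with one side subdivided into a row of squares.

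Treat layer $k$ in the same way, using the coarse grid on $T\times\{k\}$ that cuts $x_k$ at all integers and $x_{k-1}$ at the marks.

This makes $X$ a regular CW complex.

## 5. The complex $X$ is strongly regular

**Lemma 5.** *Let $c$ be a 3-cell of layer $t$. Then the following hold, omitting indices that are out of range.*

1. *The complex formed by $c$ and its faces is strongly regular, and $c$ meets every other 3-cell of layer $t$ in a cell.*
2. *If $Q$ is a square of $G_{t-1}$ or $G_t$, then $c\cap Q$ is a cell or all of $Q$.*
3. *For any two vertices of $c$, the values of $z_t$ differ by $0$ or $\pm1$. The differences of their values of $z_{t-1}$ and of $z_{t+1}$ are small.*

*Proof.* In an end layer, (1) and (2) are immediate from the description of the cells as boxes over a rectangular grid. Statement (3) holds because each rectangle has width 1 and length at most $N/4+2$.

Now let $c$ lie in a tube. Two distinct lower squares meet in a rung or not at all, and the same holds for upper squares. The squares $L_l$ and $U_{l'}$ meet on the $A$-circle only if $l-l'\in\{-1,0,1\}$, and on the $B$-circle only if $l-l'\in\{5,6,7\}$, modulo $2N$. So they meet in an edge, a vertex or not at all.

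The hexagon at $j$ meets $L_j$ and $U_{j-1}$ in their diagonals, and it meets $L_{j-1}$ and $U_j$ in $A_j$ alone. It meets any other square of the tube in an edge or vertex of the $B$-circle, or not at all. No square meets two of the hexagons. Thus, after all diagonals are inserted, any two 2-cells of the tube meet in a cell. Two distinct 3-cells of the layer meet in a hexagonal disc or not at all. This proves (1).

It also proves (2) when $Q$ lies on the tube: $c\cap Q$ is then $Q$, a half of $Q$, or the intersection of $Q$ with a hexagon. Any other square of $G_{t-1}$ or $G_t$ meets the tube in at most one edge of the $A$- or $B$-circle. Since $c$ meets each of these circles in an arc shorter than half the circle, (2) follows.

For (3), the cell $c$ lies over one $t$-band, which gives the claim about $z_t$. On its vertices, $x_{t-1}$ stays in an arc of length at most $N/4+7$. Hence $z_{t-1}$ varies by at most $N/8+4$. By the recurrence for $z$, the function $z_{t+1}$ varies by at most $N/8+7\le N/7$. ∎

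**Lemma 6.** *Any two 3-cells of $X$ meet in a cell.*

*Proof.* By Lemma 5(1), it suffices to consider intersecting 3-cells $c$ and $c'$ in layers $t$ and $t+d$, where $d\ge1$. We claim that all their common vertices lie in one square $Q$ that belongs to both $G_t$ and $G_{t+d-1}$.

If $d=1$, take the square of $G_t$ determined by the $t$-band of $c$ and the $(t+1)$-band of $c'$.

If $d\ge2$, let $p,p'$ be any two common vertices, and put
$$w_s=z_{t+s}(p)-z_{t+s}(p')\qquad(0\le s\le d).$$
By equation (2) and Lemma 5(3), this sequence satisfies the hypotheses of Lemma 4.

- If $d=2$, all common vertices therefore have the same $z_{t+1}$. They lie in one even $(t+1)$-band. Together with the $t$-band of $c$, this band determines a square $Q$ common to $G_t$ and $G_{t+1}$.
- If $d\ge3$, all common vertices have the same $z_t$ and the same $z_{t+1}$. They lie in one square $Q$ of type 0, which belongs to every grid.

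This proves the claim.

The cell $c$ lies on or below $G_t$, and $c'$ lies on or above it. So $c\cap c'$ is a subcomplex of the surface $G_t$, with all its vertices in $Q$. In a square grid with some diagonals added, a cell whose vertices lie in $Q$ is contained in $Q$. Hence
$$c\cap c'=(c\cap Q)\cap(c'\cap Q).$$
By Lemma 5(2), this is a cell unless $Q$ is split and both $c$ and $c'$ contain all of $Q$. That cannot happen. On the side of the tube that split $Q$, its two halves belong to different 3-cells, so at most one 3-cell contains all of $Q$. ∎

Now let $a\subseteq c$ and $a'\subseteq c'$ be arbitrary cells, where $c,c'$ are 3-cells. By Lemma 6, $e=c\cap c'$ is a cell. By Lemma 5(1), $a\cap e$ and $a'\cap e$ are cells. Both are faces of $c$, so their intersection $a\cap a'$ is a cell. Thus $X$ is strongly regular.

## 6. Closing up to a sphere

Glue $X$ to its mirror image along $T\times\{k\}$. The result is $T\times[-1,2k+1]$, with the same $2N\times8$ grid at both ends.

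Let $D$ be a convex $2N$-gon and $D'$ a convex octagon. The 3-sphere $\partial(D\times D')$ is the union of the solid tori $\partial D\times D'$ and $D\times\partial D'$. They meet in the torus $\partial D\times\partial D'$, which is a $2N\times8$ grid. Cut the sphere along this torus and insert the doubled complex, using the same identification with $T$ at both ends. This only thickens the torus, so the resulting regular CW complex $S$ is again a 3-sphere.

**Strong regularity.** Suppose that strongly regular complexes $K,K'$ are glued along a common subcomplex $Z$, and that every cell of $K$ meets $Z$ in a cell. Then the union is strongly regular: for cells $a$ of $K$ and $a'$ of $K'$, the set $a\cap a'=(a\cap Z)\cap a'$ is an intersection of two cells of $K'$. Every cell of $X$ meets each boundary torus of $X$ in a cell. So this observation applies to each of our three gluings, and $S$ is strongly regular.

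**Counting.** Apart from its two coarse grids, each copy of $X$ has:

- $4N^2$ vertices;
- $8N^2$ edges of the original grid $G_0$;
- $(k-1)N$ tubes, each contributing $2N$ new rungs, 16 diagonals and eight 3-cells;
- two end layers, each contributing $16N$ vertical edges and $16N$ three-dimensional cells.

The sphere $S$ also contains three coarse grids, each with $16N$ vertices and $32N$ edges. The two solid tori add $2N+8$ three-dimensional cells and no further vertices or edges. Therefore
$$
\begin{aligned}
f_0(S)&=8N^2+48N,\\
f_1(S)&=2\bigl(8N^2+(k-1)N(2N+16)+32N\bigr)+96N=(4k+12)N^2+(32k+128)N,\\
f_3(S)&=2\bigl(8(k-1)N+32N\bigr)+2N+8=(16k+50)N+8.
\end{aligned}
$$
Infinitely many $N$ satisfy the conditions of Section 3. This proves Proposition 3 and completes the proof of Theorem 1. ∎
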